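\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\bf Unsupervised record linkage at the supervised rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Record linkage is usually carried out without any record pairs of known status. We show that it can nevertheless be almost as accurate as an oracle which knows the data-generating model and uses the exact posterior distribution of the one-to-one matching. For any class of models of complexity $d$, we obtain link probabilities whose squared distance from those of the oracle, summed over \emph{all} record pairs, is at most $d$ times a power of the logarithm of the file size. Order $d$ is unavoidable in general, even with fully labelled training files. We assume that the entities form a Poisson process, and that every record has at least a fixed positive chance of being unmatched. The key variables, their errors and the prevalence of matches are otherwise arbitrary, and the class may be misspecified. It follows that the false link rate of any set of links can be estimated without clerical review. For finite mixtures of given error models the procedure runs in polynomial time.
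\end{abstract}

\section{Introduction}

Censuses, surveys and administrative registers often describe the same people without sharing an identifier. To use them together, one must decide from imperfect key variables which records belong to the same entity, and report how many of these decisions are wrong. Pairs of known status are rarely available, so the error mechanism has to be learned from the very files that are to be linked.

The classical solution is due to Fellegi and Sunter (1969), with parameters fitted by the EM algorithm of Winkler (1988) and Jaro (1989). Lee, Zhang and Kim (2022) point out two defects. The decision rule ignores that each record has at most one match, and the likelihood treats as independent pairs that share a record. They propose maximum entropy classification, with estimates of the false link rate (FLR) and the missing match rate (MMR), and assess its accuracy by simulation. They leave open how general learning methods can be carried over to the unsupervised setting, and how to deal with very low prevalence of matches or with informative errors. Bayesian methods (Tancredi and Liseo, 2011; Sadinle, 2017) respect the one-to-one constraint, and error rates can be estimated from mixture models or synthetic records (Belin and Rubin, 1995; Dasylva et al., 2024; Robach et al., 2025). As far as we know, none of these methods has been shown to approach the best possible linkage when some ambiguity persists.

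The mathematical literature answers related questions. Thresholds for recovering a matching are known for given distributions (Cullina et al., 2018; Ding et al., 2023), and for Gaussian databases with unknown covariance (Wang, 2026). Where errors persist, Fan et al.\ (2026) analyse the posterior for a known model on the line. Beier et al.\ (2024) and Bi et al.\ (2026) estimate a joint density from many independent batches of unpaired points. Chen, Gentile, Kaplan and Koren (2026) learn a predictor under a hidden matching, without estimating that matching.

In this paper we prove a finite-sample oracle inequality for the link probabilities themselves, from a single pair of unlabelled files and for an arbitrary class of models. Up to a logarithmic factor, the bound is the familiar one for estimating the model when all the matches are observed. The inequality does not follow from consistent estimation of the model, because two models whose numbers of matches differ by a fixed fraction of the file size can be impossible to tell apart reliably. Our main step is to show that such differences cancel in the posterior.

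The proof uses the exchange of alternating paths between two random matchings, a classical device for the monomer--dimer model (Heilmann and Lieb, 1972; van den Berg, 1999). Related covariance bounds are given by Alimohammadi et al.\ (2021) for vertices, and by Chen, Chen and Zhang (2026) for edges of bounded weight; here the weights are unbounded. Our estimator applies the $\rho$-estimation scheme of Baraud and Birg\'e (2018), with the test statistic of Suresh (2021), to a working likelihood close to that of Beier et al.\ (2024).

Section 2 gives the setup, and Section 3 a lower bound for supervised linkage. Section 4 contains the unsupervised procedure and the main results. We discuss the classical model and the number of matches in Section 5, and conclude in Section 6. The proofs are in the Appendix.

\section{Basic setup and the two problems}

Let the records of files $A$ and $B$ take values in standard Borel spaces $\X$ and $\Y$, regarded as disjoint and equipped with $\sigma$-finite reference measures. Write $V=A\cup B$ and $\Omega=A\times B$, and let $z_v$ be the value of record $v$.

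A \emph{model} $\theta=(\alpha,\mu)$ consists of nonnegative integrable functions $\alpha$ on $\X\cup\Y$ and $\mu$ on $\X\times\Y$. The entities with one record form a Poisson process with intensity $\alpha$. Those with a record in each file form an independent Poisson process with intensity $\mu$, and they give the set of matches $M\subseteq\Omega$. Each file is observed in random order. We extend $\mu$ symmetrically, and by zero to two values from the same file. The records then have intensity
\[
\lambda(z)=\alpha(z)+\int\mu(z,z')\,dz',
\]
which we take to be finite everywhere. We fix $\kappa\in(0,1)$ and require of \emph{every} model that
\begin{equation}\label{kappa}
\alpha(z)\ge\kappa\lambda(z)\quad\text{for all } z .
\end{equation}
That is, a record is unmatched with probability at least $\kappa$, whatever its value. Subject to this, matched and unmatched entities may have unrelated distributions.

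The true model is $\theta^*=(\alpha^*,\mu^*)$. We put $n_M=\E|M|$, and let $n\ge3$ be an upper bound for $\E|V|$. Positive constants $c,C$ depend only on $\kappa$ and may change from line to line.

Weights $h_v>0$ on the records and $r_e\ge0$ on the pairs define a distribution on the one-to-one subsets of $\Omega$,
\begin{equation}\label{gibbs}
\Pr(M)=\frac1Z\prod_{e\in M}r_e\prod_{v\in N}h_v ,
\end{equation}
where $N=N(M)$ is the set of unmatched records. By the Poisson likelihood, the posterior of $M$ under $\theta$ is \eqref{gibbs} with $h_v=\alpha(z_v)$ and $r_{ab}=\mu(z_a,z_b)$. A record with $\lambda(z_v)=0$ is given $h_v=1$ and zero pair weights. Let $g^\theta_e$ be the resulting probability of $e\in M$, and let $g^*=g^{\theta^*}$ be the \emph{oracle} probabilities. The \emph{regret} of estimated link probabilities $\hat g$ is
\[
R(\hat g)=\E\|\hat g-g^*\|^2=\E\sum_{e\in\Omega}(\hat g_e-g^*_e)^2 .
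\]
This is the excess of the total Brier score over that of the oracle, whose own score is of order $n_M$ when a fixed share of the matches is ambiguous. The two objections of Lee et al.\ (2022) lead to the following problems.

\begin{description}
\item[{[Problem-I]}] Through the one-to-one constraint, each $g_e^\theta$ depends on all the records. In what sense must $\theta$ be accurate for $g^\theta$ to be accurate?
\item[{[Problem-II]}] Can that accuracy be reached from the dependent, unlabelled pairs in $\Omega$?
\end{description}

\section{Regret of record linkage: Supervised}

For nonnegative functions let $\chi(p,q)=\int(p-q)^2/(p+q)$, with $0/0=0$. This lies between $\int(\sqrt p-\sqrt q)^2$ and twice that quantity, so
\begin{equation}\label{tri}
\chi(p,s)\le4\chi(p,q)+4\chi(q,s).
\end{equation}
The integrand is convex and homogeneous, so $\chi$ is subadditive and does not increase under marginalisation. For models, put $\chi(\theta,\theta')=\chi(\alpha,\alpha')+\chi(\mu,\mu')$.

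Let $\Theta$ be a countable class of models with complexities $w(\theta)$ such that $\sum_\theta e^{-w(\theta)}\le1$. For a finite class one may take $w=\log|\Theta|$. When $M$ is observed, estimating $\theta^*$ is estimating a Poisson intensity, for which the standard risk bound (Birg\'e, 2007) is a constant times
\begin{equation}\label{index}
d^*=1+\inf_{\theta\in\Theta}\{\chi(\theta^*,\theta)+w(\theta)\}.
\end{equation}
Uncountable classes are handled by nets. For example, suppose $\theta^*$ belongs to a family indexed by $[0,1]^d$ which is Lipschitz in $L^1$, with a constant polynomial in $n$. Then a grid gives $d^*=O(d\log n)$.

Labelled training data cannot in general bring the regret below this order. Define the \emph{excess error} of a set of links $\hat M$ as $\E|\hat M\sd M|$, the expected number of false links and missing matches, minus its smallest value when $\theta^*$ is known.

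\begin{theorem}\label{lower}
Let $\kappa=1/3$. For all integers $d,J\ge1$ there is a class of $2^d$ models, each with $n_M$ and $\E|V|$ of order $dJ$, with the following property. Even given an independent, fully labelled pair of files from the true model, every method has maximum regret at least $cd$, and maximum excess error at least $c\sqrt{d\,n_M}$.
\end{theorem}

\section{Unsupervised record linkage}

\subsection{Algorithm}

Let $k_\theta(x,y)=\mu(x,y)/\lambda(y)$, or zero if $\lambda(y)=0$. This is the sub-probability density of the partner of a record $y$. Define
\[
\Lambda_\theta(x)=\alpha(x)+\sum_{b\in B}k_\theta(x,z_b)\quad(x\in\X),\qquad
\Lambda_\theta(y)=\lambda(y)\quad(y\in\Y),
\]
the intensities of $A$ given $B$, and of $B$. Two models are compared by
\[
T(\theta,\theta')=\sum_{v\in V}\frac{\Lambda_{\theta'}-\Lambda_\theta}{\Lambda_{\theta'}+\Lambda_\theta}(z_v)-\frac12\int(\Lambda_{\theta'}-\Lambda_\theta).
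\]
The algorithm is as follows.
\begin{itemize}
\item[I.] Choose $\hat\theta\in\Theta$ to minimise, exactly or approximately,
\[
\Upsilon(\theta)=\sup_{\theta'\in\Theta}\{T(\theta,\theta')-25w(\theta')\}+25w(\theta).
\]
Let $\zeta=\Upsilon(\hat\theta)-\inf\Upsilon$ be the optimisation error.
\item[II.] Compute $\hat g=g^{\hat\theta}$ from \eqref{gibbs}, using the same two files.
\end{itemize}
When $\Lambda_\theta$ is linear in the parameters, Step I can be carried out by maximising the concave working log-likelihood
\begin{equation}\label{work}
\ell(\theta)=\sum_{v\in V}\log\Lambda_\theta(z_v)-\int\Lambda_\theta ;
\end{equation}
see Corollary \ref{poly}.

\subsection{The oracle inequality}

\begin{theorem}\label{main}
Let $\theta^*$ and the members of $\Theta$ satisfy \eqref{kappa}, where $\theta^*$ need not belong to $\Theta$. Then
\[
R(\hat g)\le \bar R:=C(\log n)^6\,(d^*+\E\zeta).
\]
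\end{theorem}

By Theorem \ref{lower}, this cannot be improved in general by more than the logarithmic factor, with or without labelled training files. The bound does not involve the prevalence of matches, the size of the likelihood ratios, or any condition of identifiability.

Theorem \ref{main} is immediate from the next two results, which answer Problems I and II. They are connected by the \emph{pair discrepancy}
\begin{equation}\label{D}
D(\theta)=\chi(\lambda^*,\lambda)+\iint_{\X\times\Y}\frac{(\mu-\mu^*)^2}{\lambda^*(x)\lambda^*(y)+\mu+\mu^*}\,dx\,dy .
\end{equation}
Because of the product in the denominator, $D(\theta)$ can be bounded while $\chi(\theta^*,\theta)$ is of order $n$.

\begin{theorem}\label{stab}
Every estimator $\tilde\theta$ with values in $\Theta$ satisfies
\[
R(g^{\tilde\theta})\le C(\log n)^6\,\E\{1+D(\tilde\theta)+w(\tilde\theta)\}.
\]
\end{theorem}

\begin{theorem}\label{est}
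The estimator of Step I satisfies $\E\{D(\hat\theta)+w(\hat\theta)\}\le C(d^*+\E\zeta)$.
\end{theorem}

For computation, note that a model is determined by the intensity of $B$, the restriction of $\alpha$ to $\X$, and the kernel $k$.

\begin{corollary}\label{poly}
Let $\lambda_1,\dots,\lambda_p$ be intensities on $\Y$, and let $(\alpha_1,k_1),\dots,(\alpha_p,k_p)$ be intensities on $\X$ and kernels. Suppose that each $(\lambda_i,\alpha_j,k_j)$ defines a model satisfying \eqref{kappa} with at most $n$ expected records. Suppose also that these functions, and the integrals $\int\lambda_i$, $\int\alpha_j$ and $\int k_j(x,y)dx$, can be evaluated in polynomial time. Let $\mathcal C$ consist of the models formed from a convex combination of the $\lambda_i$ and a convex combination of the $(\alpha_j,k_j)$. Then a randomised algorithm, polynomial in $n$, $p$ and the size of the data, achieves
\[
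R(\hat g)\le C(\log n)^6\Big\{\inf_{\theta\in\mathcal C}\chi(\theta^*,\theta)+p\log(np)\Big\}.
\]
\end{corollary}

\subsection{Error rates}

For a one-to-one set of links $\hat M$, the actual FLR and its estimate are
\[
\psi=\frac{|\hat M\setminus M|}{|\hat M|}\qquad\text{and}\qquad
\hat\psi=\frac1{|\hat M|}\sum_{e\in\hat M}(1-\hat g_e).
\]
The estimate has the form proposed by Lee et al.\ (2022), with $\hat g$ from Step II.

\begin{corollary}\label{rates}
Under the conditions of Theorem \ref{main}, the following hold.
\begin{itemize}
\item[i.] Any one-to-one set $\hat M$ chosen from the data satisfies $\E\{|\hat M|(\hat\psi-\psi)^2\}\le C\bar R$.
\item[ii.] Let $\hat M_j$ maximise $\sum_{e\in\hat M}\hat g_e$ over one-to-one sets of at most $j$ links. Its expected number of true matches is within $(2j\bar R)^{1/2}$ of the best attainable by such a set when $\theta^*$ is known.
\item[iii.] The set $\{e:\hat g_e>1/2\}$ is one-to-one, and its excess error is at most $4(n_M\bar R)^{1/2}+8\bar R$.
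\end{itemize}
\end{corollary}

Part i applies to links produced by any method, including sets whose size is tuned to a target value of $\hat\psi$. Part ii recovers the oracle's trade-off between false links and missing matches at each size. Part iii matches the second bound of Theorem \ref{lower} up to logarithmic factors.

\section{Discussion}

\subsection{The classical model}

The record pairs have mean intensity $\lambda^*(x)\lambda^*(y)+\mu^*(x,y)$. Up to a constant factor, the last term of \eqref{D} is the squared Hellinger distance one would use for this intensity if the pairs were independent. Theorem \ref{stab} thus shows that the accuracy sought by the classical approach is sufficient, provided the fitted model is then used in the one-to-one posterior.

For an example, take $K$ independent categorical key variables with known frequencies, and known expected file sizes $n_A$ and $n_B$. For each subset of the variables, form a model with $(1-\kappa)\min(n_A,n_B)$ expected matches, in which these variables are copied and the others are redrawn, as in the hit-miss model of Copas and Hilton (1990). Add the model with no matches. The convex hull of these $2^K+1$ models allows arbitrary dependence among the errors in different fields, and any smaller overlap. If it contains the truth and $2^K\le n$, Corollary \ref{poly} gives regret $O(2^K\log^7n)$. The excess error is therefore $o(n_M)$ as soon as $n_M/(2^K\log^7n)\to\infty$. For fixed $K$, polylogarithmically many matches suffice.

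\subsection{The number of matches}

Lee et al.\ (2022) find in simulations that the MMR is harder to estimate than the FLR. In our generality it cannot be estimated consistently, for a reason familiar from broken samples (Bai and Hsing, 2005).

Take any model and add a blank value to each file. In one version let $\alpha=2m$ at both blanks and $\mu=0$ between them. In the other let $\alpha=\mu=m$. The two values of $n_M$ differ by $m$, whereas $D\le1/4$. The two counts of blanks are independent Poisson variables in the first version, and bivariate Poisson with correlation $1/2$ in the second. By the orthogonal expansion of Campbell (1934), the likelihood ratio has second moment $\sum_{j\ge0}4^{-j}=4/3$, so the total variation distance is below $0.3$. Hence no estimator of $n_M$ has error less than $m/2$ with probability $2/3$ in both versions, however large $m$ is. The results of Section 4 hold in both.

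\section{Final remarks}

We have shown that the absence of labels costs at most a logarithmic factor in the worst-case regret for model classes of a given complexity. The same link probabilities give nearly optimal sets of links and accurate estimates of their FLR.

The results have limitations. Condition \eqref{kappa} excludes the case where one file is known to be contained in the other, and our constant is exponential in a power of $1/\kappa$. The complexity $d^*$ includes that of the marginal distributions of the records, unless these are known. We have not optimised the power of $\log n$ or the running time. Files with duplicates, and more than two files, would need a different argument, since two linkage structures then no longer differ by paths and cycles.

\begin{center}{\large\bf APPENDIX}\end{center}

We use two elementary facts. First, if $\Pi$ is a Poisson process with intensity $\nu$ and $0\le f\le K$, then
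\begin{equation}\label{P}
\E\exp\Big(s\sum_{\eta\in\Pi}f(\eta)\Big)\le\exp\Big(2s\int f\,d\nu\Big)\qquad(0\le s\le1/K).
\end{equation}
Second, for any random $\tilde\theta\in\Theta$,
\begin{equation}\label{sel}
\sup_\theta\E e^{X_\theta}\le K\quad\text{implies}\quad\E X_{\tilde\theta}\le\E w(\tilde\theta)+\log K,
\end{equation}
by Jensen's inequality and $\E\sum_\theta e^{X_\theta-w(\theta)}\le K$. We also use the Mecke formula (Last and Penrose, 2018, Chapter 4). It states that the expected sum of a functional over the $j$-subsets of $\Pi$ is $1/j!$ times the $\nu^j$-integral of its expectation with these $j$ points added to $\Pi$.

\section*{A. Stability of the link probabilities}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

In this section the records are fixed, with $|V|\le n^2$. We regard them as vertices and the pairs as edges. Let $Z(W)$ be the normalising constant of \eqref{gibbs} on $W\subseteq V$, and let $q_v=\Pr(v\in N)$.

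Let $M,\tilde M$ be independent draws from \eqref{gibbs}. The set $M\sd\tilde M$ splits into vertex-disjoint alternating paths and cycles, called \emph{components}. For a component $\Gamma$, let $|\Gamma|$ be its number of vertices and $\partial\Gamma$ its set of endpoints. The endpoints are the vertices unmatched in exactly one draw. The \emph{swap} $(M,\tilde M)\mapsto(M\sd\Gamma,\tilde M\sd\Gamma)$ preserves both $M\sd\tilde M$ and the product of the two weights.

Let $X$ be $\I(e\in M)$ or $\I(v\in N)$, and let $\Gamma$ be the component containing $e$ or $v$. Swapping $\Gamma$ shows that, for any function $\Psi$,
\begin{equation}\label{cov}
\Cov(X,\Psi)=\tfrac12\E\big[\{X(M)-X(\tilde M)\}\{\Psi(M)-\Psi(M\sd\Gamma)\}\big],
\end{equation}
where the integrand is zero if there is no such component. If $F$ is a linear combination of such indicators, then $F(M)-F(\tilde M)$ is a sum over components, and a swap changes the sign of one term. Hence
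\begin{equation}\label{var}
\Var F=\tfrac12\E\sum_\Gamma\{F(M)-F(M\sd\Gamma)\}^2 .
\end{equation}

Call the weights \emph{regular} if $h\ge\kappa/2$ and there is an edge set $H$ such that
\begin{itemize}
\item each connected component of $H$ has at most $K\log n$ vertices, and
\item $\sum_{u:\,uv\notin H}r_{uv}\le K\log n$ for each $v$.
\end{itemize}
Here $K$ is an absolute constant, which we may enlarge. The weights on $H$ are unrestricted.

\begin{lemma}\label{length}
For regular weights there is $L=C\log^3n$ with the following property. If $M,\tilde M$ are independent draws from \eqref{gibbs} on any two vertex subsets, then with probability at least $1-n^{-6}$ every component has at most $L$ vertices.
\end{lemma}

\begin{proof}
Start at a vertex and reveal its partner in one draw, then the partner of that vertex in the other draw, and so on. Stop when there is no partner or the walk closes. Every component is traced by one of at most $2n^2$ such walks.

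Given the past, the draw being inspected follows \eqref{gibbs} on some set $W$, from which its revealed edges have been removed. Let $u\in W$ be the current vertex. Since $h_vZ(W-u-v)\le Z(W-u)$,
\[
\Pr(u\text{ is matched to }v)\le4\kappa^{-2}r_{uv}\Pr(u\text{ is unmatched}).
\]
So, given that a step does not use an edge of $H$, the walk stops with probability at least $p=(1+4K\kappa^{-2}\log n)^{-1}$. It uses $j=\lceil9p^{-1}\log n\rceil$ edges outside $H$ with probability at most $n^{-9}$. Otherwise it has at most $jK\log n$ vertices. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{delete}
Suppose the weights are regular on $V_0=V\setminus S$. Let $g,q$ be computed on $V$, and $g^0,q^0$ on $V_0$, with $g^0=0$ on edges meeting $S$. Then
\[
\|g-g^0\|^2\le(L+1)|S|+1\qquad\text{and}\qquad\sum_{v\in V_0}(q_v-q_v^0)^2\le|S| .
\]
\end{lemma}

\begin{proof}
It suffices to bound the sums of absolute differences. Draw $M$ on $V$ and $\tilde M$ on $V_0$ independently. Components avoiding $S$ can be swapped, so they contribute nothing to the expected differences.

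Every other component is a path with an endpoint in $S$. There are at most $|S|$ of them, and each has at most one endpoint in $V_0$. This proves the second bound. For the first, condition on the edges of $M$ meeting $S$. The rest of $M$ follows \eqref{gibbs} on a subset of $V_0$. By Lemma \ref{length}, all these paths have at most $L+1$ edges, except with probability $n^{-6}$. They never have more than $n^2$ edges in total.
\end{proof}

Now take two sets of weights $(h,r)$ and $(h',r')$. Call an edge \emph{weak} if $r_e+r'_e\le1$, and \emph{strong} otherwise. Put
\begin{equation}\label{delta}
\delta_e=\frac{r'_e-r_e}{1+r_e+r'_e},\qquad\Delta_e=(r'_e-r_e)\,\I(e\text{ is weak}),
\end{equation}
so that $|\Delta_e|\le2|\delta_e|$. Both are zero for two records of the same file. In the next lemma the changes in the weak edges at a vertex may cancel the change in its own weight.

\begin{lemma}\label{key}
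Let $(h,r)$ be regular on $V$, with $\kappa\le h\le1$ and probabilities $g,q$. Let $g'$ belong to $(h',r')$. Suppose that every $v\in V_0=V\setminus S$ satisfies
\[
\kappa/2\le h'_v\le2,\qquad\sigma_v^2:=\sum_{u\in V_0}\delta_{uv}^2\le\frac1{16},\qquad\sum_{u\in V_0}|\Delta_{uv}|\le5 .
\]
Put $\sigma^2=\sum_{v\in V_0}\sigma_v^2$, and $\varepsilon_v=h'_v-h_v+\sum_{u\in V_0}\Delta_{uv}q_u/h_u$ for $v\in V_0$. Then
\[
\|g'-g\|^2\le CL(1+|S|+\|\varepsilon\|^2)+CL^2\sigma^2 .
\]
\end{lemma}

\begin{proof}
\emph{Interpolation.} Work on $V_0$ with $h^t=h+t\dot h$ and $r^t=r+t\dot r$, where $\dot h=h'-h$, $\dot r=r'-r$ and $0\le t\le1$. On a strong edge, $|\delta_e|\le1/4$ gives $1/3\le r'_e/r_e\le3$ and $|\dot r_e|/r^t_e\le8|\delta_e|$. Thus $r^t\le3r+|\Delta|$ on all edges, and the interpolated weights are regular with the same $H$. Probabilities below refer to these weights.

\emph{Derivatives.} For a matching $M$ of $W\subseteq V_0$ with unmatched set $N$, define
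\[
\Psi(M)=\sum_{v\in N}\frac{\dot h_v}{h^t_v}+\sum_{\{u,v\}\subseteq N}\frac{\Delta_{uv}}{h^t_uh^t_v}+\sum_{e\in M\text{ strong}}\frac{\dot r_e}{r^t_e},
\qquad s_v(N)=\dot h_v+\sum_{u\in N}\frac{\Delta_{uv}}{h^t_u}.
\]
We have
\[
\frac{\partial\log Z(W)}{\partial r_{uv}}=\frac{Z(W-u-v)}{Z(W)}=\frac{\Pr_W(u,v\in N)}{h_u^th_v^t}.
\]
Using this for the weak edges gives $\frac{d}{dt}\log Z(W)=\E_W\Psi$.

Let $U^t_v=Z(V_0-v)/Z(V_0)=q_v^t/h_v^t$. Conditioning on $v\in N$ gives the distribution on $V_0-v$, and adding $v$ to the unmatched set increases $\Psi$ by $s_v(N)/h^t_v$. Therefore
\[
\dot U_v=U^t_v(\E_{V_0-v}\Psi-\E\Psi)=\frac{\Cov\{\I(v\in N),\Psi\}}{h^t_v}-\frac{\E\{\I(v\in N)s_v(N)\}}{(h^t_v)^2}.
\]
Similarly $g^t_{uv}=r^t_{uv}Z(V_0-u-v)/Z(V_0)$. Conditioning on $uv\in M$ gives the distribution on $V_0-u-v$, and the edge itself contributes to $\Psi$ only if it is strong. Therefore
\[
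\dot g_{uv}=\Cov\{\I(uv\in M),\Psi\}+\Delta_{uv}\frac{\Pr(u,v\in N)}{h^t_uh^t_v}.
\]

\emph{Covariances.} Let $Y_\Gamma=\Psi(M)-\Psi(M\sd\Gamma)$. A swap changes $N$ only at the endpoints of $\Gamma$. If these are $u$ and $v$, the first two sums in $\Psi$ change by at most $C\{|s_u(N)|+|s_v(N)|+|\Delta_{uv}|\}$. The third sum changes by at most $8\sum_{e\in\Gamma}|\delta_e|$. Hence
\[
Y_\Gamma^2\le C\sum_{v\in\partial\Gamma}s_v(N)^2+C|\Gamma|\sum_{v\in\Gamma}\sigma_v^2 .
\]
By \eqref{cov} and Jensen's inequality, the squared covariances sum to at most $\E\sum_\Gamma Y_\Gamma^2$ over the vertices, and to at most $\E\sum_\Gamma|\Gamma|Y_\Gamma^2$ over the edges. Since $s_v$ and $\sigma_v$ are bounded, $\sum_\Gamma|\Gamma|Y_\Gamma^2\le Cn^6$ always. The exceptional event of Lemma \ref{length} thus contributes at most $C$. With $Q_t=\sum_v\E s_v(N)^2$ we obtain
\begin{equation}\label{ode}
\|\dot U\|^2\le C(Q_t+L\sigma^2+1),\qquad\|\dot g\|^2\le CL(Q_t+L\sigma^2+1).
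\end{equation}
Note that $Q_t$ carries no factor $L$ in the first bound.

\emph{Integration.} The vector $s(N)$ has mean $\dot h+\Delta U^t$, and \eqref{var} gives $\Var s_v(N)\le C\sigma_v^2$. The symmetric matrix $\Delta$ has absolute row sums at most $5$, so its operator norm is at most $5$. Hence
\[
Q_t\le C\big(\|\dot h+\Delta U^0\|^2+\|U^t-U^0\|^2+\sigma^2\big).
\]
Insert this in the first bound of \eqref{ode}. Gr\"onwall's inequality then bounds $\|U^t-U^0\|^2$, and hence $Q_t$, by $C(\|\dot h+\Delta U^0\|^2+L\sigma^2+1)$ for all $t\le1$. By the second part of Lemma \ref{delete}, $\|\dot h+\Delta U^0\|^2\le2\|\varepsilon\|^2+C|S|$. Integrating the second bound of \eqref{ode} proves the claim for $\|g^1-g^0\|^2$. Finally, apply the first part of Lemma \ref{delete} to both sets of weights.
\end{proof}

\section*{B. Proof of Theorem \ref{stab}}
\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}

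Let $\Pi$ be the true process of entities. Its intensity $\nu$ has total mass at most $n$. Write $d\lambda^*$ for $\lambda^*(z)dz$. Dividing all the weights at a record by the same number leaves \eqref{gibbs} unchanged. We may therefore take the true weights to be
\[
h=\alpha^*/\lambda^*\in[\kappa,1],\qquad r(z,z')=\frac{\mu^*(z,z')}{\lambda^*(z)\lambda^*(z')},\qquad\text{so that}\quad\int r(z,\cdot)\,d\lambda^*\le1 .
\]

\begin{lemma}\label{regular}
With probability at least $1-Cn^{-2}$, we have $|V|\le n^2$ and the true weights are regular.
\end{lemma}

\begin{proof}
The first claim follows from $\E|V|^2\le2n^2$. Let $H=\{e:r_e>12\}$, and call two entities adjacent if an edge of $H$ joins them. The entities adjacent to a given one have total intensity at most $1/6$. By the formulae of Mecke and Cayley, the expected number of trees on $j$ entities is at most $nj^{j-2}6^{1-j}/j!\le6n(e/6)^j$. Taking $j$ of order $\log n$ bounds the components of $H$.

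At a given record, its partner contributes at most $12$ to the sum of weights outside $H$. The other entities contribute a Poisson sum with terms at most $12$ and mean at most $1$. By \eqref{P} and the Mecke formula, the expected number of records whose sum exceeds $K\log n$ is at most $n^{-2}$ for large $K$.
\end{proof}

\begin{lemma}\label{quad}
Let $k(z,\eta)$ be a function of a record value and an entity. Suppose that $|k|$, $\int|k(z,\cdot)|d\nu$ and $\int|k(\cdot,\eta)|d\lambda^*$ are all at most $K$, where $K\ge1$ depends only on $\kappa$. Let $\sum'$ run over the entities other than that of $v$, and put
\[
f_v={\sum}'k(z_v,\eta)-\int k(z_v,\cdot)\,d\nu,\qquad F=\sum_{v\in V}\min\Big\{1,\ f_v^2+{\sum}'k(z_v,\eta)^2\Big\}.
\]
Then $\E e^{cF}\le e^{CQ}$, where $Q=\iint k^2\,d\lambda^*d\nu$.
\end{lemma}

\begin{proof}
We first decouple, in the manner of de la Pe\~na and Gin\'e (1999). Colour the entities by fair coins, which gives independent processes $\Pi_1,\Pi_2$ of intensity $\nu'=\nu/2$. Split both sums at $v$ into the parts from its own colour and from the opposite colour, giving each part half of the centring term. Given $\Pi$, the two parts have the same distribution. Hence $F\le4\E(F^{(1)}+F^{(2)}\mid\Pi)$, where $F^{(i)}$ sums over the records of colour $i$ and uses only the opposite parts. By the Jensen and Cauchy--Schwarz inequalities, $\E e^{cF}\le\E e^{8cF^{(1)}}$.

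Let $f(z)=\sum_{\eta\in\Pi_2}k(z,\eta)-\int k(z,\cdot)d\nu'$ and $\phi(u)=\sqrt{1+u^2}-1$. Note that $\min(1,u^2)\le3\phi(u)$. Applying \eqref{P} given $\Pi_2$,
\[
\E(e^{8cF^{(1)}}\mid\Pi_2)\le\exp\Big\{Cc\int\phi(f)\,d\lambda^*+Cc\sum_{\eta\in\Pi_2}\int k(\cdot,\eta)^2d\lambda^*\Big\}.
\]
The last sum has terms at most $K^2$ and mean $Q/2$, so it is covered by \eqref{P}. It remains to bound an exponential moment of $\int\phi(f)d\lambda^*$.

Give the points of $\Pi_2$ independent uniform arrival times in $[0,1]$. Let $f_t$ be the centred sum up to time $t$, and let $G_t=\int\phi(f_t)d\lambda^*$. An arrival $\eta$ changes $G$ by $J=J_1+J_2$, where $J_1=\int\phi'(f_t)k(\cdot,\eta)d\lambda^*$. Between arrivals $\dot G=-\int J_1d\nu'$. From $|\phi'|\le1$, $0\le\phi''\le1$ and $\phi'^2\le2\phi$ we get
\[
|J|\le K,\qquad0\le J_2\le2K,\qquad\int J_2\,d\nu'\le Q/2,\qquad\int J_1^2\,d\nu'\le2K^2G_t .
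\]
For $0<s\le1/K$, the drift of $e^{sG_t}$ divided by its value is therefore
\[
\int(e^{sJ}-1-sJ_1)\,d\nu'\le\int(sJ_2+s^2J^2)\,d\nu'\le3Q+4K^2s^2G_t .
\]
Take $s_t=1/(K+4K^2t)$, so that $\dot s=-4K^2s^2$. Then $\exp(s_tG_t-3Qt)$ is a nonnegative supermartingale, and $\E e^{s_1G_1}\le e^{3Q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Fix $\theta\in\Theta$ and write $D=D(\theta)$. Use the weights $h'=\alpha/\lambda^*$ and $r'(z,z')=\mu(z,z')/\{\lambda^*(z)\lambda^*(z')\}$. Call $z$ \emph{good} if $\lambda^*(z)>0$ and $1/2\le\lambda(z)/\lambda^*(z)\le2$, and \emph{bad} otherwise. At a good value, $\kappa/2\le h'\le2$ and $\int r'(z,\cdot)d\lambda^*\le2$.

Define $\delta$ and $\Delta$ by \eqref{delta} when both values are good, and as zero otherwise. Then $\int|\delta(z,\cdot)|d\lambda^*$ and $\int|\Delta(z,\cdot)|d\lambda^*$ are at most $3$, and
\begin{equation}\label{bad}
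\int_{\rm bad}(\lambda+\lambda^*)\le9D,\qquad\iint\delta^2(1+r+r')\,d\lambda^*d\lambda^*\le2D .
\end{equation}

\emph{Cancellation in the mean.} Put $\beta(z)=h'(z)-h(z)+\int\Delta(z,\cdot)d\lambda^*$ for good $z$, and $\beta=0$ elsewhere. For good $z$, the definition of $\lambda$ gives
\[
\beta(z)=\frac{\lambda(z)-\lambda^*(z)}{\lambda^*(z)}-\int_{\rm bad}\frac{(\mu-\mu^*)(z,z')}{\lambda^*(z)}\,dz'-\int_{\rm good,\ strong}(r'-r)(z,\cdot)\,d\lambda^* .
\]
Each term is at most $3$ in absolute value. The square of the first integrates to at most $3D$. The square of the second is at most three times its absolute value. By Cauchy--Schwarz, the square of the third is at most $6\int\delta^2(1+r+r')d\lambda^*$. With \eqref{bad}, these give $\int\beta^2d\lambda^*\le CD$.

\emph{Neighbours of a small set.} For $S\subseteq V$ let $X(S)=\sum_{v\in V}\min\{1,\sum_{u\in S}|\Delta_{uv}|\}$. Suppose $S$ consists of the records of $j$ entities added to $\Pi$. Then $X(S)$ is at most $2j$ plus a Poisson sum with terms at most $2$ and mean at most $6j$, so $\E e^{X(S)/2}\le e^{7j}$. By the Mecke formula, the sum of $\exp\{X(S)/2-7j-j\log n\}$ over all finite sets of entities has mean at most $\sum_j1/j!=e$. Since $X$ is increasing in $S$,
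\[
X^*:=\max_{S\subseteq V}\{X(S)-16|S|\log n\}\ge0\quad\text{satisfies}\quad\E e^{X^*/2}\le e .
\]

\emph{A dominating variable.} Let $\eta(z)$ be the record value of $\eta$ in the file opposite to $z$. Let $F_1,F_2,F_3$ be the statistics of Lemma \ref{quad} for the kernels
\[
\delta(z,\eta(z)),\qquad|\Delta(z,\eta(z))|,\qquad\frac{\Delta(z,\eta(z))}{h(\eta(z))}\,\I(\eta\text{ has one record}),
\]
each taken as zero when $\eta(z)$ does not exist. All three have $Q\le CD$. Put
\[
\Xi_\theta=\sum_{v\in V}\{\I(z_v\text{ bad})+\beta(z_v)^2\}+\sum_{e\in M}\delta_e^2+F_1+F_2+F_3+X^* .
\]
The first two sums are Poisson sums over entities, with bounded terms and means at most $CD$. By \eqref{P}, Lemma \ref{quad} and H\"older's inequality,
\begin{equation}\label{Xi}
\E\exp\{c\,\Xi_\theta-CD(\theta)\}\le C .
\end{equation}

\emph{Application of Lemma \ref{key}.} Let $S$ consist of the records $v$ that are bad, or have $\sum_{u\in V}\delta_{uv}^2>1/16$, or have $\sum_{u\in V}|\Delta_{uv}|>5$. This set is determined by the two files. We have
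\[
\sum_v\min\Big\{1,\sum_u\delta_{uv}^2\Big\}\le F_1+2\sum_{e\in M}\delta_e^2 .
\]
A record of the third kind contributes $1$ to $F_2$, since its partner accounts for at most $1$ and the centring term for at most $3$. Hence $|S|+\sigma^2\le C\,\Xi_\theta$.

Let $N$ be the set of truly unmatched records. It is a Poisson process with intensity $h\lambda^*$, and $q_u=\Pr(u\in N\mid A,B)$. So for $v\notin S$, the quantity $\varepsilon_v$ is the conditional mean, given the files, of
\[
\tilde\varepsilon_v=h'_v-h_v+\sum_{u\in N\setminus S}\frac{\Delta_{uv}}{h_u}=\beta(z_v)+f_v-\sum_{u\in N\cap S}\frac{\Delta_{uv}}{h_u},
\]
where $f_v$ belongs to the third kernel. The first expression shows that $|\tilde\varepsilon_v|\le C$, so $\tilde\varepsilon_v^2\le C\min(1,\tilde\varepsilon_v^2)$. The second then gives
\[
\|\tilde\varepsilon\|^2\le C\Big\{\sum_v\beta(z_v)^2+F_3+X(S)\Big\}\le C\,\Xi_\theta\log n .
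\]
The event of Lemma \ref{regular} does not depend on $\theta$. On this event, Lemma \ref{key} and Jensen's inequality yield, for all $\theta\in\Theta$,
\[
\|g^\theta-g^*\|^2\le C(\log n)^6\{1+\E(\Xi_\theta\mid A,B)\}.
\]
Take $\theta=\tilde\theta$, and apply \eqref{sel} to \eqref{Xi}. Outside the event the left side is at most $|V|$, which contributes at most $C$ to the expectation by Cauchy--Schwarz.
\end{proof}

\section*{C. Proof of Theorem \ref{est}}
\renewcommand{\theequation}{C.\arabic{equation}}\setcounter{equation}{0}

Write $\Lambda^*,k^*$ for $\Lambda_{\theta^*},k_{\theta^*}$, and $\chi_\X,\chi_\Y$ for $\chi$ restricted to one space. We first show that the random intensities separate models by their pair discrepancy.

\begin{lemma}\label{sep}
For every model $\theta$, $\ \E\exp\{cD(\theta)-\chi(\Lambda^*,\Lambda_\theta)/64\}\le1$.
\end{lemma}

\begin{proof}
Put $u=k^*-k_\theta$ and $s=k^*+k_\theta$. On $\X$ put
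\[
\bar\lambda=\E\Lambda_\theta,\qquad m=\lambda^*+\bar\lambda,\qquad\rho(x)=\int\frac{u^2}{m(x)+s}\,d\lambda^*(y),\qquad\bar\rho=\int\rho\,dx .
\]
Then $|u|\le s$, $\int s\,dx\le2$ and $\rho\le\int s\,d\lambda^*(y)\le m$. Integrals over $\X$ may be restricted to $\{m>0\}$.

Reveal $B$ at independent uniform times in $[0,1]$, and let $\E_t$ be the conditional expectation at time $t$. Define
\[
f_t=\E_t(\Lambda^*-\Lambda_\theta),\qquad W_t=m+\E_t(\Lambda^*+\Lambda_\theta),\qquad G_t=\int_\X f_t^2/W_t .
\]
We have $G_0=\chi_\X(\lambda^*,\bar\lambda)/2$ and $G_1\le\chi_\X(\Lambda^*,\Lambda_\theta)$. The ratio $\tau=f_t/W_t$ satisfies $|\tau|\le1$ and $\int m\tau^2\le G_t$. An arrival at $y$ changes $G$ by exactly $J=J_1+J_2$, where
\[
J_1=\int(2\tau u-\tau^2s)\,dx,\qquad J_2=\int\frac{(u-\tau s)^2}{W_t+s}\,dx .
\]
Between arrivals $\dot G=-\int J_1d\lambda^*(y)$. Here $|J_1|\le6$, $0\le J_2\le8$ and, by Cauchy--Schwarz, $\int J_1^2d\lambda^*\le18G_t$. Since $(u-\tau s)^2\ge u^2/2-\tau^2s^2$ and $W_t+s\le(m+s)W_t/m$,
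\[
\int J_2\,d\lambda^*\ge I_t-G_t,\qquad\text{where }I_t=\frac12\int\frac{\rho m}{W_t}\,dx .
\]
For $0<a\le1/32$, the drift of $e^{-aG_t}$ divided by its value is thus
\[
\int(e^{-aJ}-1+aJ_1)\,d\lambda^*\le-\frac a2\int J_2\,d\lambda^*+36a^2G_t\le-\frac a2I_t+2aG_t .
\]
With $a_t=e^{2t-2}/32$, the process $\exp(-a_tG_t+\frac12\int_0^ta_{t'}I_{t'}dt')$ is therefore a supermartingale.

Let $P=\sum_{b\in B}\int\rho(x)s(x,z_b)/m(x)\,dx$. This is a Poisson sum with terms at most $2$ and mean at most $\bar\rho$. From $m/W_t\ge1/4-W_t/(64m)$ and $W_t\le2m+\sum_bs(\cdot,z_b)$, we get $I_t\ge I:=(14\bar\rho-P)/128$. Also $I_t\ge0$. Hence, using \eqref{P} for the second bound,
\[
\E e^{-G_1/32+a_0I/2}\le e^{-a_0G_0},\qquad\E e^{-a_0I/2}\le e^{-c\bar\rho}.
\]
By Cauchy--Schwarz, $\E e^{-G_1/64}\le e^{-c(G_0+\bar\rho)}$.

As $\chi(\Lambda^*,\Lambda_\theta)\ge\chi_\Y(\lambda^*,\lambda)+G_1$, it remains to show that $D(\theta)\le C\{\chi_\Y(\lambda^*,\lambda)+G_0+\bar\rho\}$. Let $\bar\mu=k_\theta(x,y)\lambda^*(y)$. Then $\chi_\X(\bar\lambda,\lambda)\le\chi(\bar\mu,\mu)\le\chi_\Y(\lambda^*,\lambda)$, so \eqref{tri} bounds the first term of $D$.

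The second term equals $\chi(\pi+\mu,\pi+\mu^*)$, with $\pi=\lambda^*(x)\lambda^*(y)/2$. Applying \eqref{tri} through $\pi+\bar\mu$ bounds it by
\[
4\chi_\Y(\lambda^*,\lambda)+4\iint\frac{u^2}{\lambda^*(x)+s}\,d\lambda^*(y)\,dx .
\]
Over $\{x:m\le4\lambda^*\}$ the double integral is at most $4\bar\rho$. Over the complement it is at most $\int_{\{m>4\lambda^*\}}m\le8G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Given $B$, the file $A$ consists of a Poisson process with intensity $\alpha^*$, together with at most one partner for each record of $B$, all independent. So for bounded $\varphi$ depending on $B$,
\[
\E\Big(e^{\sum_{a\in A}\varphi(z_a)}\Bigm|B\Big)=e^{\int_\X(e^\varphi-1)\alpha^*}\prod_{b\in B}\Big\{1+\int(e^\varphi-1)k^*(\cdot,z_b)\Big\}\le e^{\int_\X(e^\varphi-1)\Lambda^*}.
\]
Since $B$ is Poisson, it follows that if $\varphi$ is nonrandom on $\Y$, then
\begin{equation}\label{dom}
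\E\exp\Big\{\sum_{v\in V}\varphi(z_v)-\int(e^\varphi-1)\Lambda^*\Big\}\le1 .
\end{equation}
This inequality takes the place of independence between the pairs.

Fix $\theta^\circ\in\Theta$. Put $\Lambda^\circ=\Lambda_{\theta^\circ}$, $\chi^\circ=\chi(\Lambda^*,\Lambda^\circ)$, $Q_\theta=\chi(\Lambda_\theta,\Lambda^\circ)$ and $\tau=(\Lambda^\circ-\Lambda_\theta)/(\Lambda^\circ+\Lambda_\theta)$. Then
\[
T(\theta,\theta^\circ)=\Big\{\sum_v\tau(z_v)-\int\tau\Lambda^*\Big\}+\int\tau(\Lambda^*-\Lambda^\circ)+\frac{Q_\theta}2 .
\]
The inequality $p\le3q+2(p-q)^2/(p+q)$ gives $\int\tau^2\Lambda^*\le3Q_\theta+2\chi^\circ$. By Cauchy--Schwarz, the middle term is at most
\[
\{\chi^\circ(4Q_\theta+2\chi^\circ)\}^{1/2}\le Q_\theta/8+(8+1/16)\chi^\circ
\]
in absolute value. Let $X_\theta$ be the exponent in \eqref{dom} for $\varphi=-\tau/24$, and let $\xi=\sup_\theta\{X_\theta-w(\theta)\}$. Then $\E e^\xi\le1$, so $\E\xi\le0$. Since $e^\varphi\le1+\varphi+\varphi^2$, the term in braces is at least $-\int\tau^2\Lambda^*/24-24\{\xi+w(\theta)\}$. Altogether, for every $\theta\in\Theta$,
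\[
T(\theta,\theta^\circ)\ge Q_\theta/4-9\chi^\circ-24\{\xi+w(\theta)\}.
\]
As $T$ is antisymmetric, this gives both
\begin{align*}
\Upsilon(\theta^\circ)&\le9\chi^\circ+24\xi+25w(\theta^\circ),\\
\Upsilon(\hat\theta)&\ge Q_{\hat\theta}/4+w(\hat\theta)-9\chi^\circ-24\xi-25w(\theta^\circ).
\end{align*}
Hence $\E\{Q_{\hat\theta}/4+w(\hat\theta)\}\le18\E\chi^\circ+50w(\theta^\circ)+\E\zeta$. By subadditivity and \eqref{tri},
\[
\E\chi^\circ\le\chi_\Y(\lambda^*,\lambda^\circ)+\chi_\X(\alpha^*,\alpha^\circ)+\chi\{\mu^*,k_{\theta^\circ}\lambda^*(y)\}\le C\chi(\theta^*,\theta^\circ).
\]
Finally, Lemma \ref{sep} and \eqref{sel} give $\E D(\hat\theta)\le C\,\E\{\chi(\Lambda^*,\Lambda_{\hat\theta})+w(\hat\theta)\}$, while $\chi(\Lambda^*,\Lambda_{\hat\theta})\le4\chi^\circ+4Q_{\hat\theta}$. Take the infimum over $\theta^\circ$.
\end{proof}

\section*{D. Computation and error rates}

\begin{proof}[Proof of Corollary \ref{poly}]
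Members of $\mathcal C$ are mixtures of the $p^2$ given models, so they satisfy \eqref{kappa}. We may set $k_j=0$ wherever all the $\lambda_i$ vanish. Let $J=2p\lceil n\rceil$. Let $\mathcal C_J$ be the part of $\mathcal C$ with all mixture weights at least $1/J$, and let $\Theta\subset\mathcal C_J$ have weights that are multiples of $J^{-2}$. Then $w=\log|\Theta|\le4p\log J$. Every member of $\mathcal C$ is within $L^1$ distance $Cnp/J\le C$ of $\Theta$. By \eqref{tri}, $d^*$ is at most a constant times the expression in braces in the corollary.

On $\mathcal C_J$, the intensity $\Lambda_\theta$ is linear in the $2p$ weights. Omit from \eqref{work} any record at which it vanishes identically; such records do not contribute to $T$. Since $(x-1)/(x+1)\le(x-1)/2$ for $x\ge0$,
\[
T(\theta,\theta')\le\tfrac12\langle\nabla\ell(\theta),\theta'-\theta\rangle ,
\]
where models are identified with their weights. The function $\ell$ is concave, with second derivatives bounded by $J^2|V|$. The Frank--Wolfe algorithm therefore finds, in polynomially many steps, a point at which the right side is at most $1$ for all $\theta'\in\mathcal C_J$ (Jaggi, 2013).

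Round this point to $\hat\theta\in\Theta$. The relative change in $\Lambda$ is at most $1/J$, so each $T$ changes by at most $C(|V|+n)/J$. As $\Upsilon\ge0$, we obtain $\E\zeta\le C$, and Theorem \ref{main} applies.

For Step II, $\hat g_{ab}=r_{ab}Z(V-a-b)/Z(V)$. Extend the matrix $(r_{ab})$ by $|A|-j$ copies of the column $(h_a)$ and $|B|-j$ copies of the row $(h_b)$, with zeros in the corner. Its permanent is $(|A|-j)!\,(|B|-j)!$ times the contribution to $Z(V)$ of the matchings of size $j$. Permanents of nonnegative matrices have a fully polynomial randomised approximation scheme (Jerrum et al., 2004). Estimate each $\hat g_e$ to relative error $1/|V|$, with failure probability $|V|^{-2}$, and truncate to $[0,1]$. The expected total squared error of this approximation is at most $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
i. We have
\[
|\hat M|(\hat\psi-\psi)=\sum_{e\in\hat M}(g^*_e-\hat g_e)+\sum_{e\in\hat M}\{\I(e\in M)-g^*_e\}.
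\]
The square of the first sum is at most $|\hat M|\,\|\hat g-g^*\|^2$. Given the files, the second has mean zero, and by \eqref{var} its variance is at most $|\hat M|\,\E(\max_\Gamma|\Gamma|\mid A,B)$. Lemmas \ref{length} and \ref{regular} give $\E\max_\Gamma|\Gamma|\le L+C$.

ii. Let $M_j^*$ maximise $\sum g_e^*$, which is the optimal choice when $\theta^*$ is known. By the definition of $\hat M_j$,
\[
\sum_{e\in M_j^*}g^*_e-\sum_{e\in\hat M_j}g^*_e\le\sum_{e\in M_j^*\sd\hat M_j}|g^*_e-\hat g_e|\le\sqrt{2j}\,\|\hat g-g^*\| .
\]
Take expectations.

iii. The set is one-to-one because the $\hat g_e$ at each record sum to at most $1$. The optimal set is $\{e:g_e^*>1/2\}$. Let $\mathcal E$ be the set of pairs on which the two differ. The excess error is
\[
\E\sum_{e\in\mathcal E}|2g^*_e-1|\le2\,\E\sum_{e\in\mathcal E}|g^*_e-\hat g_e|\le2(\bar R\,\E|\mathcal E|)^{1/2}.
\]
Each $e\in\mathcal E$ has $g^*_e>1/4$ or $|\hat g_e-g^*_e|>1/4$. Thus $\E|\mathcal E|\le4n_M+16\bar R$.
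\end{proof}

\section*{E. Proof of Theorem \ref{lower}}

Let $\X$ and $\Y$ be copies of $\{1,\dots,d\}\times\{1,\dots,J\}$, and let $\epsilon=1/(4\sqrt J)$. For $\omega\in\{-1,1\}^d$, take $\alpha\equiv1$. Take $\mu=1+\omega_i\epsilon$ between the two copies of the cell $(i,j)$, and $\mu=0$ elsewhere. Then \eqref{kappa} holds with $\kappa=1/3$. Give $\omega$ the uniform prior.

Suppose one sign $\omega_i$ is changed. The Kullback--Leibler divergence between the two laws of the labelled training and target files is at most $2J(2\epsilon)^2/(1-\epsilon)\le2/3$. By Pinsker's inequality, every guess of $\omega_i$ from these data is wrong with probability at least $1/5$.

A given cell $(i,j)$ contains exactly one record of each target file with probability $e^{-2-\mu}(1+\mu)\ge e^{-4}$. Given $\omega$, this event is independent of the other cells and of the training files. On it, the pair in the cell has $g^*=\mu/(1+\mu)$. So $g^*-1/2$ has the sign of $\omega_i$ and absolute value at least $\epsilon/5$.

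The sign of $\hat g-1/2$, or the decision whether to link the pair, is then a guess of $\omega_i$ from the remaining data. A wrong guess costs at least $\epsilon^2/25$ in regret, or $2\epsilon/5$ in excess error. All other contributions are nonnegative. Summing over the $dJ$ cells gives average regret at least $c\,dJ\epsilon^2\ge cd$, and average excess error at least $c\,dJ\epsilon\ge c\sqrt{d\,n_M}$. \qed

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Alimohammadi, Y., N. Anari, K. Shiragur and T.-D. Vuong (2021). Fractionally log-concave and sector-stable polynomials: counting planar matchings and more. \emph{Proc.\ STOC}.

Bai, Z. and T. Hsing (2005). The broken sample problem. \emph{Probab.\ Theory Related Fields} 131, 528--552.

Baraud, Y. and L. Birg\'e (2018). Rho-estimators revisited: general theory and applications. \emph{Ann.\ Statist.} 46, 3767--3804.

Beier, F., H. Bi, C. Sarrazin, B. Schmitzer and G. Steidl (2024). Transfer operators from batches of unpaired points via entropic transport kernels. arXiv:2402.08425.

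Belin, T. R. and D. B. Rubin (1995). A method for calibrating false-match rates in record linkage. \emph{J.\ Amer.\ Statist.\ Assoc.} 90, 694--707.

Bi, H., B. Schmitzer and T. D. Stier (2026). Density estimation from batched broken random samples. arXiv:2602.09833.

Birg\'e, L. (2007). Model selection for Poisson processes. \emph{IMS Lecture Notes Monogr.\ Ser.} 55, 32--64.

Campbell, J. T. (1934). The Poisson correlation function. \emph{Proc.\ Edinburgh Math.\ Soc.} 4, 18--26.

Chen, A., C. Gentile, H. Kaplan and T. Koren (2026). Supervised learning with hidden correspondences. arXiv:2612.02241.

Chen, X., Z. Chen and X. Zhang (2026). Degree-free spectral independence for log-concave Holant measures. arXiv:2609.18835.

Copas, J. B. and F. J. Hilton (1990). Record linkage: statistical models for matching computer records. \emph{J.\ Roy.\ Statist.\ Soc.\ A} 153, 287--320.

Cullina, D., P. Mittal and N. Kiyavash (2018). Fundamental limits of database alignment. arXiv:1805.03829.

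Dasylva, A., A. Goussanou and C.-O. Nambeu (2024). Models of linkage error for capture-recapture estimation without clerical reviews. arXiv:2403.11438.

de la Pe\~na, V. H. and E. Gin\'e (1999). \emph{Decoupling: From Dependence to Independence}. Springer.

Ding, J., Y. Wu, J. Xu and D. Yang (2023). The planted matching problem: sharp threshold and infinite-order phase transition. \emph{Probab.\ Theory Related Fields} 187, 1--71.

Fan, Z., T. L. H. Wee and K. Y. Yang (2026). Bayesian inference of planted matchings: local posterior approximation and infinite-volume limit. arXiv:2603.08542.

Fellegi, I. P. and A. B. Sunter (1969). A theory for record linkage. \emph{J.\ Amer.\ Statist.\ Assoc.} 64, 1183--1210.

Heilmann, O. J. and E. H. Lieb (1972). Theory of monomer-dimer systems. \emph{Comm.\ Math.\ Phys.} 25, 190--232.

Jaggi, M. (2013). Revisiting Frank--Wolfe: projection-free sparse convex optimization. \emph{Proc.\ ICML}.

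Jaro, M. A. (1989). Advances in record-linkage methodology as applied to matching the 1985 census of Tampa, Florida. \emph{J.\ Amer.\ Statist.\ Assoc.} 84, 414--420.

Jerrum, M., A. Sinclair and E. Vigoda (2004). A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{J.\ ACM} 51, 671--697.

Last, G. and M. Penrose (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Lee, D., L.-C. Zhang and J. K. Kim (2022). Maximum entropy classification for record linkage. \emph{Survey Methodology} 48(1). arXiv:2009.14797.

Robach, K., M. H. Hof and M. A. van de Wiel (2025). False discovery estimation in record linkage. arXiv:2503.20627.

Sadinle, M. (2017). Bayesian estimation of bipartite matchings for record linkage. \emph{J.\ Amer.\ Statist.\ Assoc.} 112, 600--612.

Suresh, A. T. (2021). Robust hypothesis testing and distribution estimation in Hellinger distance. \emph{Proc.\ AISTATS}. arXiv:2011.01848.

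Tancredi, A. and B. Liseo (2011). A hierarchical Bayesian approach to record linkage and population size problems. \emph{Ann.\ Appl.\ Stat.} 5, 1553--1585.

van den Berg, J. (1999). On the absence of phase transition in the monomer-dimer model. In \emph{Perplexing Problems in Probability}. Birkh\"auser.

Wang, R. (2026). Matching Gaussian databases with unknown geometry: from database alignment to graph alignment. arXiv:2612.35029.

Winkler, W. E. (1988). Using the EM algorithm for weight computation in the Fellegi--Sunter model of record linkage. \emph{Proc.\ Section on Survey Research Methods, ASA}, 667--671.

\endgroup
\end{document}
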